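\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{array,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wdeg}{\operatorname{wdeg}}
\newcommand{\E}{\mathcal E}

\title{MSR Codes With Polynomial Subpacketization\\
via a Cyclic Degree Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The symmetric-algebra codes of Duursma and Wang are candidates for
$(n,k,d)$ minimum storage regenerating (MSR) codes with $d=tr$,
$k=(t-1)r+1$, and subpacketization $\alpha=\binom{(t-1)r}{t-1}$ at every
length $n>d$. Their repair scheme needs a determinant of order $t\alpha$
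to be nonzero. K.~Wang et~al.\ recently proved generic nonvanishing for
$t=3,4$, and for $t=5,6$ at $r=2$, with a separate degeneration and
syzygy analysis in each case. We replace these analyses by one argument
of about half a page. The helpers are split into $t$ groups, the free
node coordinates receive cyclically shifted weights, and Cramer's rule
shows that a kernel vector can have no entry of largest weighted degree.
The argument covers all $t\geq2$ and $r\geq1$, every characteristic, and
any prescribed MDS second factors. It gives all-node exact-repair MSR
codes over every field of order
$q>\binom{n-1}{t-1}+\frac{\alpha}{r}\binom{n-1}{d-1}$. This contains the
main theorem of K.~Wang et~al., lowers their sufficient field size for
$t=4$ and $n=d+1$ from $O(n^4)$ to $O(n^3)$, and proves the existence
conjecture of Duursma and Wang for all parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}
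A distributed storage system protects a file by spreading coded data over
many nodes~\cite{survey}. In an $(n,k)$ maximum-distance-separable (MDS)
array code over a finite field $F$, each of $n$ nodes holds $\alpha$
symbols, and any $k$ nodes determine a file of $k\alpha$ symbols. The
number $\alpha$ is the \emph{subpacketization}.

A lost node should be replaceable without moving the whole file. If the
replacement downloads $\beta$ symbols from each of $d$ helpers, where
$k\leq d<n$, then $\beta\geq\alpha/r$ with $r:=d-k+1$~\cite{dimakis}.
Codes that attain this bound are \emph{minimum storage regenerating}
(MSR) codes. In this paper codes are linear, and repair is \emph{exact}
and \emph{all-node}: whichever node fails, its contents must be recovered
from whichever $d$ survivors are contacted. A helper may read all of its
stored symbols.

\subsection{Length-independent subpacketization and the repair determinant}
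Known MSR codes differ in how $\alpha$ depends on the length. In one
class it is exponential in $n$ for fixed $r\geq2$. Ye and
Barg~\cite{ybaccess} obtain $\alpha=r^{\lceil n/r\rceil}$ with optimal
access at $d=n-1$, and Li et~al.~\cite{lwhy} obtain
$\alpha=r^{\lceil n/(r+1)\rceil}$ for all $k<d<n$. Some growth is
necessary, because at $d=n-1>k$ the subpacketization is at least
exponential in $k/r$~\cite{ag}.

In the other class $\alpha$ does not depend on $n$. Cascade
codes~\cite{cascade} have $\alpha=r^k$, and the product-matrix codes of
Rashmi, Shah, and Kumar~\cite{pm} have $\alpha=r$ when $d\geq2k-2$.
Duursma and Wang~\cite{atrahasis} made the latter the case $t=2$ of a
family with
\begin{equation}\label{eq:parameters}
\begin{gathered}
d=tr,\quad k=(t-1)r+1,\quad m=k-t+1,\\
\alpha=\binom{(t-1)r}{t-1},\qquad
\beta=\binom{(t-1)r-1}{t-2}=\frac{\alpha}{r}.
\end{gathered}
\end{equation}
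Node $h$ is described by a \emph{first factor} $x_h\in F^t$ and a
\emph{second factor} $y_h$ in an $m$-dimensional space. We call a family
of second factors \emph{MDS} if every $m$ of its members are linearly
independent.

The difficulty in this construction is to show that a certain
$t\alpha\times t\alpha$ \emph{repair determinant} is not the zero
polynomial. Duursma and Wang checked this by computer for
$\alpha\leq10011$ and left the general case as Open Problem~5
of~\cite{atrahasis}. Their preprint conjectures that the codes exist for
all parameters~\cite[Sec.~1]{dwpreprint}.

The closest earlier work is that of K.~Wang, Ma, Z.~Li, Zhang, X.~Li, and
Luo~\cite{wmlzll}. They prove nonvanishing in every characteristic for
$t=3,4$ and all $r\geq2$, and for $t=5,6$ at $r=2$. In each case they
pass to a singular configuration, describe its kernel by Koszul syzygies,
and show that a first-order perturbation restores full rank. The
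calculation changes from case to case, as Table~\ref{tab:methods}
records. They leave open the remaining parameters, and also whether
arbitrary MDS second factors can be used when $t=4$ and $r\geq3$.

\begin{table*}[t]
\centering\small
\caption{Nonvanishing results for the repair determinant and the tools
used to obtain them.}
\label{tab:methods}
\begin{tabular}{lll>{\raggedright\arraybackslash}p{0.34\textwidth}}
\toprule
Source & Range & Second factors & Method\\
\midrule
Rashmi et al.~\cite{pm} & $t=2$ & Vandermonde & Vandermonde determinant\\
Duursma--Wang~\cite{atrahasis} & $\alpha\leq10011$ & Chosen with the $x_h$ & Computer evaluation\\
K.~Wang et al.~\cite{wmlzll} & $t=3$, $r\geq2$ & Any MDS family & Syzygies, Schur lifting, frame-product determinant\\
 & $t=4$, $r=2$ & Any MDS family & Syzygies, Schur lifting, binary resultants\\
 & $t=4$, $r\geq2$ & Vandermonde, chosen with the $x_h$ & Hermite degeneration; blocks of orders $76$, $180$, $108$; support elimination; global lift\\
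 & $t=5,6$, $r=2$ & Any MDS family & Syzygies of quadrics, compatibility on overlaps, lifting\\
\midrule
Here (Thm.~\ref{thm:det}) & $t\geq2$, $r\geq1$ & Any MDS family & Comparison of the degrees of two minors\\
\bottomrule
\end{tabular}
\end{table*}

\subsection{Main result and proof outline}
We give a single short proof that covers all of these cases and the open
ones.

\begin{theorem}[Realization for every $t$]\label{thm:main}
Let $t\geq2$, $r\geq1$, and $n\geq tr+1$, and let $F$ be a finite field
of order
\begin{equation}\label{eq:D}
q>D:=\binom{n-1}{t-1}+\beta\binom{n-1}{tr-1}.
\end{equation}
For any prescribed MDS family $y_1,\ldots,y_n$ over $F$, there are first
factors $x_1,\ldots,x_n$ that give a linear all-node exact-repair MSR
code with parameters \eqref{eq:parameters}. The same factors work for all
failed nodes and all sets of $d$ helpers. MDS families exist over $F$:
one may take $y_h=(1,a_h,\ldots,a_h^{m-1})$ with any distinct $a_h\in F$.
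\end{theorem}
\begin{proof}
Theorem~\ref{thm:det} shows that every repair determinant is a nonzero
polynomial in the first factors. From this, Theorem~\ref{thm:field}
produces factors meeting the hypotheses of Proposition~\ref{prop:code},
which gives the code. Finally, $1\leq t-1\leq n-2$ implies $D\geq n-1$.
Thus $F$ has $n$ distinct elements $a_h$, and their Vandermonde vectors
form an MDS family.
\end{proof}

For $t=3$, the number $D$ is the threshold in the main theorem
of~\cite{wmlzll}. For $t=4$ it is the quantity
\[
D_x=\binom{n-1}{3}+\binom{3r-1}{2}\binom{n-1}{4r-1}
\]
of that theorem. There, $q>D_x$ and prescribed second factors are allowed
only at $r=2$. For general $r$, the Vandermonde parameters are selected
with the first factors, and $q$ must also exceed
\[
D_a=n-1+(3r-3)\binom{3r-1}{2}\binom{n-1}{4r-1}.
\]
Hence each assertion of \cite[Thm.~1]{wmlzll} is a special case of
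Theorem~\ref{thm:main}. So are the codes for $t=5,6$ in
\cite[Cor.~21]{wmlzll}. The usual shortening argument~\cite{pm,atrahasis}
then gives the conjecture of Duursma and Wang.

\begin{corollary}[All parameters by shortening]\label{cor:short}
Let $1\leq k\leq d<n$ and $r=d-k+1$. Choose $t\geq2$ with $s:=tr-d\geq0$.
An all-node exact-repair $(n,k,d)$ MSR code with
$\alpha=\binom{(t-1)r}{t-1}$ exists over every finite field satisfying
\eqref{eq:D} with $n+s$ in place of $n$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives an $(n+s,k+s,d+s)$ code. Its files
correspond bijectively to the contents of any $k+s$ nodes. The files for
which $s$ chosen nodes hold zero therefore form a space of dimension
$k\alpha$. Keep only these files and discard those nodes. Their contents
and messages are known to be zero, so they can be added at no cost to any
$k$ nodes for reconstruction and to any $d$ helpers for repair.
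\end{proof}

The idea of the determinant proof is as follows. A kernel vector has $t$
components $Q_0,\ldots,Q_{t-1}$, whose values are polynomials in the
first factors. Split the helpers into groups $G_0,\ldots,G_{t-1}$ of size
$r$. The helpers outside $G_i$ are just numerous enough to determine
$Q_i$ from $Q_{i-1}$. We weight the variables so that, for every $i$
modulo $t$, these helpers force $Q_{i-1}$ to have larger degree than a
nonzero $Q_i$. This cannot hold all the way around the cycle.

Several ingredients have earlier sources. The code and its reduction to a
determinant are due to Duursma and Wang, and our notation is close to
that of~\cite{wmlzll}. Lemma~\ref{lem:basis} is the classical
interpolation argument of Chung and Yao~\cite{chungyao}, and it appears
in dual form as \cite[Lemma~4]{wmlzll}. The fact that $t-1$ helpers fix
one value of a kernel vector up to a scalar is used for decoding in
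\cite[Prop.~6]{wmlzll}. A cyclic arrangement of $t$ groups of $r$ helpers
underlies the perturbations of~\cite{wmlzll} for $t=3$ and for $r=2$.
Weighted leading terms of maximal minors were studied by Sturmfels and
Zelevinsky~\cite{sz}, and our weights were suggested by Pollak's circular
argument for parking functions (see~\cite{foatariordan}). The new step is
the degree comparison in Section~\ref{sec:det}. The proofs below rely on
no result from these papers.

Section~\ref{sec:model} describes the code and its repair matrix.
Section~\ref{sec:det} proves nonvanishing, and Section~\ref{sec:fields}
selects the first factors in $F$. Section~\ref{sec:comparison} compares
field sizes, and Section~\ref{sec:conclusion} lists what remains open.

\section{The Code and Its Repair Matrix}\label{sec:model}
\subsection{File, node contents, and helper messages}
Let $Y$ be the space of linear forms in $z_0,\ldots,z_{m-1}$ over a field
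$F$. We identify $y_h\in Y$ with its coefficient vector. The space
$\Sym^jY$ of homogeneous polynomials of degree $j$ has dimension
$\binom{m+j-1}{j}$. By \eqref{eq:parameters}, this equals $\binom kt$,
$\alpha$, and $\beta$ for $j=t$, $t-1$, and $t-2$, respectively. Write
$x_h=(x_{h,0},\ldots,x_{h,t-1})$ and $x_h\cdot v=\sum_ix_{h,i}v_i$. A
linear map on $\Sym^jY$ is recorded by its values on the monomials.

\emph{Storage.}
A file is a linear map $\Phi:\Sym^tY\to F^t$, so it consists of
$t\binom kt=k\alpha$ symbols. Node $h$ holds the $\alpha$ symbols of the
functional
\[
C_h(g)=x_h\cdot\Phi(y_hg),\qquad g\in\Sym^{t-1}Y.
\]

\emph{Repair.}
When node $f$ fails, helper $h$ sends the $\beta$ symbols of the
functional $g\mapsto C_h(y_fg)$ on $\Sym^{t-2}Y$. Define
$Q:\Sym^{t-1}Y\to F^t$ by $Q(g)=\Phi(y_fg)$. From a set $H$ of $d$
helpers, the replacement node receives
\begin{equation}\label{eq:downloads}
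x_h\cdot Q(y_hg),\qquad h\in H,\quad g\in\Sym^{t-2}Y.
\end{equation}
These are $d\beta$ linear functions of the $t\alpha$ symbols of $Q$.
Their coefficient matrix $\E_H$ is the \emph{repair matrix}. It is
square, because $d\beta=tr\beta=t\alpha$, and it does not depend on $f$.
Helper $h$ contributes $\beta$ rows, each linear in $x_h$. Thus the
repair determinant $\det\E_H$ is homogeneous of degree $\beta$ in each
$x_h$ with $h\in H$.

\subsection{Reconstruction and exact repair}
For a set $I$ of nodes, put $y_I=\prod_{h\in I}y_h$.

\begin{lemma}[Products form a basis]\label{lem:basis}
Let $j\geq1$, and let $K$ index $m+j-1$ members of an MDS family. The
products $y_I$ with $I\subseteq K$ and $|I|=j$ form a basis of $\Sym^jY$.
\end{lemma}
\begin{proof}
For each $I$, the $m-1$ forms indexed by $K\setminus I$ have a common
zero $p_I\in F^m\setminus\{0\}$. No $y_h$ with $h\in I$ vanishes at
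$p_I$, since $m$ independent forms have no nonzero common zero. Every
other $j$-subset $J$ of $K$ meets $K\setminus I$. Hence $y_J(p_I)\ne0$
exactly when $J=I$, and the products are independent. Their number is
$\binom{m+j-1}{j}=\dim\Sym^jY$.
\end{proof}

\begin{proposition}[Sufficient conditions for an MSR code]\label{prop:code}
Suppose that the $y_h$ form an MDS family, that every $t$ of the $x_h$
are independent, and that $\det\E_H\ne0$ for every set $H$ of $d$ nodes.
Then the construction is a linear all-node exact-repair MSR code with
parameters \eqref{eq:parameters}.
\end{proposition}
\begin{proof}
Let $K$ be a set of $k=m+t-1$ nodes, and let $I\subseteq K$ have size
$t$. Each $h\in I$ supplies $C_h(y_{I\setminus\{h\}})=x_h\cdot\Phi(y_I)$.
These $t$ values determine $\Phi(y_I)$, because the $x_h$ are
independent. By Lemma~\ref{lem:basis}, the values $\Phi(y_I)$ determine
$\Phi$.

For repair, $\E_H$ is invertible, so the downloads \eqref{eq:downloads}
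determine $Q$. The lost contents are $C_f=x_f\cdot Q$. Each helper has
sent $\beta=\alpha/r$ symbols.
\end{proof}

\section{The Determinant for Every $t$ and Fixed MDS Nodes}\label{sec:det}
In this section the second factors are fixed over $F$ and the $x_{h,i}$
are independent indeterminates. Let
\[
R=F[x_{h,i}:h\in H,\ 0\leq i<t].
\]

\begin{theorem}[Fixed-MDS nonvanishing]\label{thm:det}
Let $F$ be any field, $t\geq2$, and $r\geq1$. For every MDS family
$(y_h)_{h\in H}$ with $|H|=tr$, the determinant $\det\E_H$ is a nonzero
element of $R$.
\end{theorem}

Split $H$ into groups $G_0,\ldots,G_{t-1}$ of size $r$, and read group
and coordinate indices modulo $t$. For $h\in G_j$, give $x_{h,i}$ the
weight
\[
\wdeg x_{h,i}=(i-j)\bmod t\ \in\{0,\ldots,t-1\}.
\]
The weight rises by one from each coordinate to the next, except on
entering coordinate $j$. In other words,
\begin{equation}\label{eq:step}
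\wdeg x_{h,i}=\wdeg x_{h,i-1}+1\qquad\text{for all }h\notin G_i.
\end{equation}
The weight of a monomial is the sum of the weights of its factors. For
$u\in R$, let $\wdeg u$ be the largest weight of a monomial occurring in
$u$, with $\wdeg0=-\infty$. As with ordinary degree, $\wdeg$ adds under
multiplication, and taking $F$-linear combinations cannot raise it.

\begin{lemma}[Degree step]\label{lem:step}
Let $I\subseteq H\setminus G_i$ have $t-1$ elements, and let $v\in R^t$
satisfy $x_h\cdot v=0$ for all $h\in I$. Then
\[
\wdeg v_{i-1}=\wdeg v_i+1.
\]
\end{lemma}
\begin{proof}
Let $c_j$ be the column $(x_{h,j})_{h\in I}$, so that $\sum_jv_jc_j=0$.
Let $B$ be the matrix of the $t-2$ columns other than $c_{i-1}$ and
$c_i$. Applying the linear function $c\mapsto\det[\,c\mid B\,]$ gives
\begin{equation}\label{eq:cramer}
v_{i-1}\det[\,c_{i-1}\mid B\,]=-v_i\det[\,c_i\mid B\,].
\end{equation}
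Both matrices have distinct indeterminates as entries. Their determinants
are therefore nonzero, with no cancellation in any characteristic. The
monomials of the second arise from those of the first by replacing the
one factor $x_{h,i-1}$ with $x_{h,i}$. Since $h\notin G_i$, this raises
the weight of every monomial by exactly one, by \eqref{eq:step}. Now take
$\wdeg$ of both sides of \eqref{eq:cramer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose that $\det\E_H=0$. After clearing denominators, $\E_H$ has a
nonzero kernel vector with entries in $R$. By \eqref{eq:downloads}, this
is a nonzero $F$-linear map
$Q=(Q_0,\ldots,Q_{t-1}):\Sym^{t-1}Y\to R^t$ such that
\begin{equation}\label{eq:kernel}
x_h\cdot Q(y_hg)=0\qquad(h\in H,\ g\in\Sym^{t-2}Y).
\end{equation}
Let $N$ be the largest value of $\wdeg Q_j(g)$ over all $j$ and all
$g\in\Sym^{t-1}Y$. It is finite, because $Q$ is nonzero and
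$\Sym^{t-1}Y$ is finite-dimensional. Choose a component $Q_i$ that
attains it.

The set $H\setminus G_i$ has $(t-1)r=m+t-2$ elements. By
Lemma~\ref{lem:basis}, the products $y_I$ with $I\subseteq H\setminus G_i$
and $|I|=t-1$ span $\Sym^{t-1}Y$ over $F$. Hence $\wdeg Q_i(y_I)=N$ for
one such $I$. Each $y_h$ with $h\in I$ divides $y_I$, so
\eqref{eq:kernel} gives $x_h\cdot Q(y_I)=0$ for all $h\in I$.
Lemma~\ref{lem:step} now yields $\wdeg Q_{i-1}(y_I)=N+1$, which
contradicts the choice of $N$.
\end{proof}

\begin{example}[The degree step at $t=3$]
The weights of $(x_{h,0},x_{h,1},x_{h,2})$ are $(0,1,2)$ on $G_0$,
$(2,0,1)$ on $G_1$, and $(1,2,0)$ on $G_2$. Take $i=0$ and $I=\{1,2\}$,
with $1\in G_1$ and $2\in G_2$. Identity \eqref{eq:cramer} reads
\[
v_2(x_{1,2}x_{2,1}-x_{2,2}x_{1,1})
=-v_0(x_{1,0}x_{2,1}-x_{2,0}x_{1,1}).
\]
The monomials in parentheses have weights $3,0$ on the left and $4,1$ on
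the right. Thus $\wdeg v_2=\wdeg v_0+1$.
\end{example}

\section{Finite-Field Selection of the First Factors}\label{sec:fields}
It remains to make all the required determinants nonzero at one point. As
in~\cite{atrahasis,wmlzll}, we multiply them and bound the degree in each
variable (compare \cite[Lemma~2.1]{alon}).

\begin{theorem}[Finite fields for every $t$]\label{thm:field}
Let $n\geq tr+1$, let $F$ satisfy \eqref{eq:D}, and let $y_1,\ldots,y_n$
be an MDS family over $F$. There are $x_1,\ldots,x_n\in F^t$ satisfying
the hypotheses of Proposition~\ref{prop:code}. They can be chosen with
$x_{h,0}=1$ for all $h$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:det}, the polynomial
\[
P=\prod_{|I|=t}\det[x_h]_{h\in I}\ \prod_{|H|=d}\det\E_H
\]
is nonzero. A given node $h$ lies in $\binom{n-1}{t-1}$ of the sets $I$
and in $\binom{n-1}{d-1}$ of the sets $H$. The corresponding factors are
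homogeneous in $x_h$ of degrees $1$ and $\beta$. So $P$ is homogeneous of
degree $D$ in each $x_h$, and it stays nonzero when every $x_{h,0}$ is
set to one.

Assign the other variables one at a time. At each step, view the current
nonzero polynomial as a polynomial in the next variable over the integral
domain generated by the later ones. It has at most $D<q$ roots, so some
value in $F$ keeps it nonzero. The final assignment has $P\ne0$.
\end{proof}

\section{Matched Comparisons and Scope}\label{sec:comparison}
At $n=d+1$, the threshold \eqref{eq:D} becomes
\[
D=\binom{tr}{t-1}+t\alpha=O_t(n^{t-1}).
\]
For $t=4$ this is $O(n^3)$, whereas $D_a$ has order $n^4$.
Table~\ref{tab:fields} lists some values. At the same length, the codes
of~\cite{lwhy} have subpacketization $r^t$ once $r\geq t-1$. Since
$\alpha=O_t(r^{t-1})$, the present codes have smaller subpacketization
for each fixed $t$ and all large $r$.

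\begin{table}[t]
\centering\small\setlength{\tabcolsep}{4pt}
\caption{Sufficient field thresholds at $n=d+1$. A dash marks parameters
not covered by~\cite{wmlzll}.}
\label{tab:fields}
\begin{tabular}{ccrrr}
\toprule
$(t,r)$ & $(n,k,d)$ & $\alpha$ & In~\cite{wmlzll} & Here\\
\midrule
$(3,4)$ & $(13,9,12)$ & 28 & 150 & 150\\
$(4,2)$ & $(9,7,8)$ & 20 & 136 & 136\\
$(4,4)$ & $(17,13,16)$ & 220 & 7936 & 1440\\
$(4,14)$ & $(57,43,56)$ & 11480 & 1790936 & 73640\\
$(5,2)$ & $(11,9,10)$ & 70 & 560 & 560\\
$(5,9)$ & $(46,37,45)$ & 58905 & -- & 443520\\
$(7,2)$ & $(15,13,14)$ & 924 & -- & 9471\\
\bottomrule
\end{tabular}
\end{table}

Besides its main theorem, \cite{wmlzll} gives polynomial-time selection
algorithms at fixed $n-d$ and closed-form coordinates over large binary
fields, both for $t=3,4$. It also shows that consecutive-power first
factors fail with Vandermonde second factors when $t\geq3$ and $r\geq2$.
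Those results are neither used nor reproved here.

\section{Conclusion}\label{sec:conclusion}
The repair determinant of the Duursma--Wang codes is a nonzero polynomial
for all $t\geq2$ and $r\geq1$, over every field, and for every MDS family
of second factors. The proof needs only a basis of products and a
comparison of two minors under cyclic weights. It recovers the main
theorem of~\cite{wmlzll} and answers Open Problem~5 of~\cite{atrahasis}.

The weights depend on the helper set, so the argument does not exhibit
one explicit configuration for all helper sets. Closed-form coordinates
over fields of polynomial size are still unknown for general $t$ and $r$.
We also do not know whether the factor $\binom{n-1}{d-1}$ in \eqref{eq:D}
can be avoided.

\end{document}
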